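\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nn}{\mathfrak{n}}
\allowdisplaybreaks

\begin{document}

\title{Meinardus' theorem with a prescribed number of summands:
Waring's problem, condensation and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_{n,m}$ count the weighted partitions of $n$ into exactly $m$ summands, so that
$\sum c_{n,m}z^mq^n=\prod_k(1-zq^k)^{-b_k}$. For weights whose partial sums grow regularly, we give one asymptotic formula for $c_{n,m}$ in the whole range in which $m$ and the excess of $n$ over its least possible value tend to infinity. This range includes the Bose--Einstein transition and the condensed phase. We prove that the formula holds throughout the range if and only if the weights solve Waring's problem with the expected order of magnitude, and we find necessary and sufficient conditions for two natural subranges. Selections and assemblies are treated by the same method. As consequences, Szekeres' unimodality theorem extends to all weights with the Waring property, apart from boundedly many extreme values of $m$, and the number of summands of a random weighted partition obeys a local limit theorem with a gcd condition as the only arithmetical hypothesis.

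\medskip\noindent
\emph{Keywords:} Combinatorial structures; Local limit theorem; Waring's problem; Unimodality.\quad
\emph{MSC:} 05A16, 11P82, 11P05, 60F05.
\end{abstract}

\section{Summary}

Granovsky, Stark and Erlihson \cite{GSE} proved Meinardus' theorem by Khintchine's method, for weighted partitions, selections and assemblies at once. They closed by proposing the enumeration of structures with a constraint on the number of summands. We carry out this enumeration and determine exactly which arithmetical property of the weights is needed in each of three ranges. Two features are absent from the problem of \cite{GSE}. With few summands the count is governed by additive number theory, and with many summands the underlying limit law ceases to be normal.

Section 2 reviews earlier work and discusses our conditions. The results are stated in Section 3. Section 4 sets up the probabilistic representation, Section 5 contains the estimates, and Section 6 proves a two-dimensional local limit theorem and deduces the results from it. Section 7 comments on condensation and on the cases left out.

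\section{Meinardus' conditions and the number of summands}

Let $b_k\ge0$, $k\ge1$, and define
\begin{equation}\label{gf}
\sum_{n,m}c^{(i)}_{n,m}z^mq^n=\prod_{k\ge1}S(zq^k)^{b_k},\qquad
S(x)=\begin{cases}(1-x)^{-1},&i=1,\\ 1+x,&i=2,\\ e^x,&i=3.\end{cases}
\end{equation}
For $i=1,2$ we assume that the $b_k$ are integers. Then $c^{(1)}_{n,m}$ and $c^{(2)}_{n,m}$ count weighted partitions and selections of size $n$ with $m$ components, when there are $b_k$ types of components of size $k$. Assemblies with $k!b_k$ types are counted by $n!c^{(3)}_{n,m}$. We usually omit the superscript.

Meinardus \cite{Me} found the asymptotics of $\sum_mc^{(1)}_{n,m}$ under three conditions. The first two concern $D(s)=\sum b_kk^{-s}$.
\begin{itemize}
\item[(i)] The series converges for $\Re s>r>0$, and $D$ continues analytically to $\Re s\ge-C_0$, where $0<C_0\le1$, apart from a simple pole at $r$ with residue $A$.
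\item[(ii)] In this half-plane $D$ grows at most like a fixed power of $|\Im s|$.
\end{itemize}
The third is a bound for an exponential sum. It was weakened in \cite{GSE} and studied further in \cite{GS}.

For $b_k=1$ the dependence on $m$ is well understood. Erd\H os and Lehner \cite{EL} found the limit law of the number of summands. Szekeres \cite{Sz} obtained asymptotics for all $m$ and proved unimodality in $m$ for large $n$; a probabilistic treatment is in \cite{Ro}. For general weights the results known to us concern separate ranges. Typical values of $m$ were studied, under various analytic and arithmetical hypotheses, by Haselgrove and Temperley \cite{HT}, Richmond \cite{Ri}, Hwang \cite{Hw} and Mutafchiev \cite{Mu}. The closest work is that of Stark \cite{St}. Assuming $b_k\sim Ck^{r-1}$ and conditions on $D$, he found the asymptotics of $c^{(1)}_{n,m}$ when $m=o(n^{r/(r+1)})$ and $m$ exceeds a power of $\log n$. Exponentially growing weights, which behave differently, are treated in \cite{PR}.

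Put $B(x)=\sum_{k\le x}b_k$. Our standing assumption is the following growth condition.
\begin{itemize}
\item[(R)] There are $L,C>1$ such that $2B(x)\le B(Lx)\le CB(x)$ for all large $x$.
\end{itemize}
Condition (i) implies (R), since it gives $B(x)\sim Ax^r/r$ by the Wiener--Ikehara theorem. We shall meet three arithmetical conditions. Here $\|x\|$ is the distance from $x$ to the nearest integer.
\begin{itemize}
\item[(W)] (\emph{The Waring property.}) For some $s\ge1$ and all large $n$,
$$R_s(n):=\sum_{k_1+\dots+k_s=n}b_{k_1}\cdots b_{k_s}\asymp \frac{B(n)^s}{n}.$$
\item[(C)] $\sum_kb_k\|\theta+k\alpha\|^2=\infty$ for all real $\theta$ and all $\alpha\notin\mathbb Z$.
\item[(G)] The differences $k-k'$ with $b_kb_{k'}>0$ have greatest common divisor $1$.
\end{itemize}
Condition (C) is an inhomogeneous form of a condition of Cassels \cite{Ca}.

Throughout, $a$ is the least $k$ with $b_k>0$, and $\beta_u=b_{a+u}$ for $u\ge0$. We write $e(x)=\exp(2\pi\mathrm ix)$, and for small $\delta>0$ we put
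$$K=\frac1\delta,\qquad g=\sum_{u\ge0}\beta_ue^{-\delta u},\qquad
\chi(\alpha)=\frac1g\sum_{u\ge0}\beta_ue^{-\delta u}e(u\alpha).$$
The letters $c,C$ denote positive constants that may change from line to line. We record three comments on the conditions.

\begin{itemize}
\item The number $L$ in (R) may be enlarged. We fix an integer $L$ and a number $x_*$ such that, for $x\ge x_*$, we have $B(Lx)\ge4B(x)>0$ and each of the two \emph{blocks} $1\le u\le x$ and $2x<u\le Lx$ has total weight $\sum\beta_u\ge B(x)/2$. Iterating (R) gives $x^c\ll B(x)\ll x^C$ and $B(tx)\ll t^CB(x)$ for $t\ge1$. Hence, for fixed $j\ge0$,
\begin{equation}\label{mom}
\sum_{u\ge0}\beta_u(u+K)^je^{-\delta u}\asymp K^jB(K).
\end{equation}
The same iteration shows that if $s$ is fixed and $2^s\ge L$, then
\begin{equation}\label{incr}
B(x')^s/x'\ll B(x)^s/x\qquad(1\le x'\le x,\ x\ge x_*).
\end{equation}

\item Let $Q_x(\theta,\alpha)=\sum_{1\le u\le Lx}\beta_u\|\theta+u\alpha\|^2$. For $x\ge x_*$,
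\begin{equation}\label{Q}
Q_x(\theta,\alpha)\gg B(x)(\theta^2+x^2\alpha^2),\qquad|\theta|\le\tfrac12,\quad|\alpha|\le\tfrac1{2Lx}.
\end{equation}
Indeed, let $d,d'$ be the minima of $\|\theta+u\alpha\|$ on the two blocks. Then $Q_x\ge B(x)(d^2+d'^2)/2$, while $x|\alpha|\le d+d'$ and $|\theta|\le d+x|\alpha|$.

\item If (W) holds for $s$, it holds for $s+1$. The smallest of $s+1$ summands is at most $n/2$, so $R_{s+1}(n)$ lies between $\sum_{k\le n/2}b_kR_s(n-k)$ and $s+1$ times this sum.
\end{itemize}

Put $\alpha_0=\delta/(2L)$. We call $|\alpha|\le\alpha_0$ the \emph{major arc} and $\alpha_0<|\alpha|\le1/2$ the \emph{minor arcs}.

\begin{lemma}\label{waring}
Under (W) there are $s$ and $c>0$ such that, for small $\delta$, we have $\int_{-1/2}^{1/2}|\chi|^{2s}d\alpha\ll\delta$, and $|\chi|\le1-c$ on the minor arcs.
\end{lemma}

\begin{proof}
Take $s$ in (W) with $2^s\ge L$. The function $\chi^s$ is the characteristic function of the distribution $\pi(w)=R_s(w+as)e^{-\delta w}g^{-s}$. We have $\pi(w)\ll\delta$, by (\ref{incr}) if $w\le K$ and by $B(w)\ll(\delta w)^CB(K)$ otherwise. Parseval's identity gives the first claim. Also $\pi(w)\gg\delta$ for $K\le w\le2K$. Thus $\pi$ dominates a fixed positive multiple of the uniform distribution on these integers, whose characteristic function has modulus at most $1-c$ on the minor arcs.
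\end{proof}

\noindent{\bf Example 1.} If $b_k\asymp k^{r-1}$ for large $k$, with $r>0$, then (W) holds with $s=1$. This covers ordinary partitions, plane partitions counted by trace ($b_k=k$), and the ideal Bose gas in an isotropic harmonic trap of any dimension.

\medskip\noindent{\bf Example 2.} The indicator of the $d$th powers satisfies (W), by the Hardy--Littlewood solution of Waring's problem. So does the indicator of $\{k:2k+1\text{ is prime}\}$, by Vinogradov's theorem; here $c^{(1)}_{n,m}$ counts the partitions of $2n+m$ into $m$ odd primes. See \cite{Va} for both theorems.

\medskip\noindent{\bf Example 3.} The set of all primes satisfies (G), but (C) fails at $\alpha=\theta=1/2$. Next let $\beta_u$ indicate the integers $u\ge0$ whose ternary digits are $0$ or $1$. They include infinitely many consecutive pairs, so (C) holds. Here
$$\chi(\alpha)=\prod_{l\ge0}\frac{1+e^{-\delta3^l}e(3^l\alpha)}{1+e^{-\delta3^l}},$$
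so $|\chi(\alpha)|\gg1$ when $|\alpha-3^{-j}|\le c\delta$ and $3\le3^j\le K$. Therefore $\int|\chi|^{2s}\gg\delta\log K$ for each $s$, and (W) fails by Lemma \ref{waring}.

\section{Statement of the main results}

Let $p(x)=xS'(x)/S(x)$ and $v(x)=xp'(x)$. For $\delta>0$ and $y>0$, with $y<1$ if $i=1$, put
$$x_u=ye^{-\delta u},\qquad v_u=v(x_u),\qquad F=\prod_{u\ge0}S(x_u)^{\beta_u},$$
$$\sigma_0^2=\beta_0v_0,\qquad\sigma_1^2=\sum_{u\ge1}\beta_uv_u,\qquad\sigma^2=\sigma_0^2+\sigma_1^2,\qquad\tau^2=\sum_{u\ge1}u^2\beta_uv_u,$$
$$\rho=\frac1{\sigma_1\tau}\sum_{u\ge1}u\beta_uv_u,\qquad\Delta=\tau^2\big(\sigma_0^2+(1-\rho^2)\sigma_1^2\big).$$
Let $G_u$ be independent random variables, $G_u$ being a sum of $\beta_u$ independent exponential variables of mean $1$. For $i=1$ let $f$ be the density of
\begin{equation}\label{Xi}
\Xi=\sqrt{v_0}\,(G_0-\beta_0)+\sqrt{1-\rho^2}\,\sum_{u\ge1}\sqrt{v_u}\,(G_u-\beta_u).
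\end{equation}
Its variance is $\Delta/\tau^2$. For $i=2,3$ let $f$ be the centred normal density with this variance. Define
$$\kappa=f(0)\sqrt{2\pi\Delta}/\tau .$$
Thus $\kappa=1$ for $i=2,3$. For $i=1$ the density $f$ is log-concave. A log-concave density with mean $0$ and variance $1$ takes at $0$ a value between $1/8$ and $1$ \cite[Lemma 5.5]{LV}, so always $\kappa\asymp1$.

Given $n$ and $m$, we determine $y$ and $\delta$ from
\begin{equation}\label{saddle}
\sum_{u\ge0}\beta_up(x_u)=m,\qquad\sum_{u\ge0}u\beta_up(x_u)=n-am,
\end{equation}
see Lemma \ref{sad}. The formula in question is
\begin{equation}\label{main}
c_{n,m}\sim\frac{\kappa}{2\pi\sqrt\Delta}\;y^{-m}e^{\delta(n-am)}F .
\end{equation}
Let $n_{\min}(m)$ be the least size of a structure with $m$ components; it equals $am$ for $i=1,3$. A sequence of pairs $(n,m)$ is \emph{admissible} if $m\to\infty$ and
$$\begin{cases}n-am\to\infty,&i=1,\\ n\ge(1+\eta)n_{\min}(m)\text{ for some fixed }\eta>0,&i=2,\\ n/m\to\infty,&i=3.\end{cases}$$

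\begin{theorem}\label{T1}
Assume (R), and fix $i\in\{1,2,3\}$.
\begin{itemize}
\item[(a)] Formula (\ref{main}) holds along every admissible sequence if and only if (W) holds.
\item[(b)] It holds along every admissible sequence with $m\gg B(n/m)$ if and only if (C) holds.
\item[(c)] For $i=1$, it holds along every admissible sequence with $y\to1$ if and only if (G) holds.
\end{itemize}
\end{theorem}

In (a) no rate is imposed on the growth of $m$. Under Meinardus' condition (i), the range in (b) is $m\gg n^{r/(r+1)}$. The range in (c) contains the condensed phase, in which $\kappa\not\to1$.

\begin{theorem}[Unimodality]\label{T2}
Assume (R) and (W), and let $\eta>0$. There is $m_0$ with the following property. For any $n$, consider the interval of those $m\ge m_0$ for which
$$n\ge am+m_0\quad(i=1),\qquad n\ge(1+\eta)n_{\min}(m)\quad(i=2),\qquad n\ge m_0m\quad(i=3).$$
On this interval $c_{n,m}$ increases strictly to its maximum, attains it at one or two consecutive values of $m$, and then decreases strictly. For $i=1$ and large $n$, the maximum over all $m$ is attained only at these values.
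\end{theorem}

Some extreme values must be omitted. For partitions into squares, $c_{n,n}=c_{n,n-3}=1$ and $c_{n,n-1}=0$ when $n\ge4$.

Under Meinardus' first two conditions the formula takes a closed form away from condensation. Put
$$\Lambda_s(z)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}p(ze^{-t})\,dt\quad(s>0),\qquad\Lambda_{s-1}(z)=z\Lambda_s'(z).$$
For $i=1,2,3$ this function is $\mathrm{Li}_s(z)$, $-\mathrm{Li}_s(-z)$ and $z$ respectively.

\begin{theorem}\label{T3}
Assume (i), (ii) and (W). Fix $z_0>0$, with $z_0<1$ if $i=1$. Let $m\to\infty$ and $n/m\to\infty$, and suppose that $0<z\le z_0$ and $\delta>0$ satisfy
$$m=A\Gamma(r)\Lambda_r(z)\delta^{-r},\qquad n=A\Gamma(r+1)\Lambda_{r+1}(z)\delta^{-r-1}.$$
Then
$$c_{n,m}\sim\frac{S(z)^{D(0)}\,\delta^{r+1}\,z^{-m}\exp\big((1+1/r)n\delta\big)}
{2\pi A\Gamma(r)\sqrt{r(r+1)\Lambda_{r-1}(z)\Lambda_{r+1}(z)-r^2\Lambda_r(z)^2}} .$$
\end{theorem}

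The last result concerns the number $\omega_n$ of summands in a uniformly random weighted partition of $n$. It uses none of Meinardus' conditions.

\begin{theorem}\label{T4}
Let $i=1$ and assume (R) and (G). Define $\delta$ by $\sum_kkb_k/(e^{\delta k}-1)=n$, and put $y=e^{-a\delta}$ and $\mu_n=\sum_kb_k/(e^{\delta k}-1)$. Then
$$\sup_m\big|\PP(\omega_n=m)-f(m-\mu_n)\big|=o(1/\sigma),\qquad n\to\infty .$$
If $\sum b_k/k^2=\infty$, then $f$ may be replaced by the centred normal density of variance $\Delta/\tau^2$. Otherwise it may be replaced by the density of $\delta^{-1}\sum_{k\ge a}(G_{k-a}-b_k)/k$.
\end{theorem}

\noindent{\bf Remark.} Limit laws of both kinds are known for $\omega_n$ under stronger hypotheses \cite{HT,Ri,Mu}. Weighted sums of exponential variables also describe the fluctuations of the condensate in the canonical ensemble \cite{CD}.

\section{A probabilistic representation with two parameters}

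The representation below goes back to Khintchine \cite{Kh}, and our simultaneous treatment of the three structures follows \cite{GSE}. Let $X_u$, $u\ge0$, be independent, with $\E t^{X_u}=(S(x_ut)/S(x_u))^{\beta_u}$. These are negative binomial, binomial or Poisson variables, with mean $\beta_up(x_u)$ and variance $\beta_uv_u$. Put
$$N=\sum_{u\ge0}X_u,\qquad N'=N-X_0,\qquad W=\sum_{u\ge1}uX_u,\qquad P(m,w)=\PP(N=m,W=w).$$
By (\ref{gf}), for every choice of $y$ and $\delta$,
\begin{equation}\label{rep}
c_{n,m}=y^{-m}e^{\delta(n-am)}F\cdot P(m,n-am).
\end{equation}
Equations (\ref{saddle}) say that $\E N=m$ and $\E W=n-am$. The variances of $X_0,N',N,W$ are $\sigma_0^2,\sigma_1^2,\sigma^2,\tau^2$. The correlation of $N'$ and $W$ is $\rho$, and $\Delta$ is the determinant of the covariance matrix of $(N,W)$. Note that $X_0$ is independent of $(N',W)$.

Define
$$\phi(\theta,\alpha)=\E e(\theta N+\alpha W),\quad\phi_1(\theta,\alpha)=\E e(\theta N'+\alpha W),\quad\Phi_m(\alpha)=\E[e(\alpha W);N=m].$$
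Further, put $M=yg\asymp yB(K)$ and
$$H(\theta,\alpha)=\sum_{u\ge0}\beta_ux_u\big(1-\cos2\pi(\theta+u\alpha)\big),\qquad
\Psi(\alpha)=\min_\theta H(\theta,\alpha)=M(1-|\chi(\alpha)|).$$
Since $x_u\ge ye^{-L}$ for $u\le LK$,
\begin{equation}\label{HQ}
H(\theta,\alpha)\gg yQ_x(\theta,\alpha),\qquad x\le K.
\end{equation}

With $V=4v(x)\sin^2\pi t$, the value of $|S(xe(t))/S(x)|^2$ in the three cases is $(1+V)^{-1}$, $1-V$ and $e^{-V}$. Hence, provided that $y=O(1)$ when $i=2$,
\begin{equation}\label{cf}
|\phi(\theta,\alpha)|\le e^{-cH(\theta,\alpha)},\qquad
|\phi(\theta,\alpha)|\le\prod_{u\ge0}\big(1+4v_u\sin^2\pi(\theta+u\alpha)\big)^{-\beta_u/2}.
\end{equation}
The first bound is the two-variable form of \cite[Lemma 3]{GSE}.

For $i=1$ we have $S(x)=e^x\exp(\sum_{j\ge2}x^j/j)$. So $(N,W)$ has an independent summand $(\Pi,U_1+\dots+U_\Pi)$, where $\Pi$ is Poisson with mean $M$ and the $U_j$ are independent with characteristic function $\chi$. The $\ell^1$ norm is submultiplicative under convolution, and therefore
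\begin{equation}\label{l1}
\sum_m|\Phi_m(\alpha)|\le\E|\chi(\alpha)|^\Pi=e^{-\Psi(\alpha)}\qquad(i=1).
\end{equation}
This argument applies to any nonnegative real weights. The bounds (\ref{HQ})--(\ref{l1}) remain true for $(N',W)$ when the term $u=0$ is omitted everywhere.

\section{Preliminary asymptotic results}

We pass to subsequences freely, since a limit relation holds once every subsequence has a further subsequence along which it holds. A sequence of parameters $(y,\delta)$ is called \emph{regular} if $\delta\to0$, $M\to\infty$, and $y=O(1)$ in the case $i=2$.

\begin{lemma}\label{moments}
Let $\delta\to0$, with $y=O(1)$ if $i=2$. Then
$$\E N\gg M,\quad\sigma_1^2\gg M,\quad\E W\asymp MK,\quad\tau^2\asymp MK^2,\quad1-\rho^2\gg1,\quad\sigma_1=o(\tau).$$
If $i\ne1$, or if $y$ is bounded away from $1$, then $\E N\asymp\sigma^2\asymp M$ and $\sup_{u\ge0}v_u=o(\sigma_1^2)$.
\end{lemma}

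\begin{proof}
We always have $p(x_u),v_u\gg x_u$. In the cases of the last sentence also $p(x_u),v_u\ll x_u\le y$. For $i=1$ and $u\ge1$ we have $u/(1-x_u)\le u+K$, so by (\ref{mom})
\begin{equation}\label{third}
\sum_{u\ge1}\beta_u\frac{u^jx_u}{(1-x_u)^j}\ll MK^j,\qquad j=1,2,3.
\end{equation}
These facts and the two blocks at $x=K$ give the stated orders of magnitude. Every real $\lambda$ is at distance at least $K/2$ from one of these blocks, so
$$\tau^2(1-\rho^2)=\min_\lambda\sum_{u\ge1}\beta_uv_u(u-\lambda)^2\gg MK^2.$$
Finally $v_u\ll yK^2=o(\tau^2)$ for $u\ge1$. Hence $\sigma_1^2\le\sum_{1\le u\le R}\beta_uv_u+\tau^2/R^2=(R^{-2}+o(1))\tau^2$ for each fixed $R$.
\end{proof}

\begin{lemma}\label{sad}
Equations (\ref{saddle}) have a unique solution if $m\ge1$ and $n>n_{\min}(m)$. Along an admissible sequence the solutions are regular, and $y\gg1$ if and only if $m\gg B(n/m)$. If $m$ is fixed and $n\to\infty$, then $y\to0$, $M\asymp1$ and $K\asymp n$.
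\end{lemma}

\begin{proof}
The laws of $(N,W)$ form a minimal exponential family in $(\log y,-\delta)$ whose natural parameter domain is open. For such a family the mean is a bijection onto the interior of the closed convex hull of the support \cite[Theorem 9.2]{BN}. This interior contains $(m,n-am)$.

We next show, both for admissible sequences and for fixed $m$, that $\delta\to0$, and that $y=O(1)$ if $i=2$. If $\delta\gg1$, then $\E W$ is bounded for $i=1$ and $\E W/\E N$ is bounded for $i=3$. Both are excluded.

Let $i=2$, suppose that $y\to\infty$, and put $t=K\log y$, so that $p(x_u)=1/(1+e^{\delta(u-t)})$. If $t$ were bounded, then $\delta\to\infty$ and $n$ would be bounded. So $t\to\infty$ and $K=o(t)$. We have $m\ge B(t)/2$, whence $n_{\min}(m)\gg tB(t)$ by (R). Since $n_{\min}(m)-(a+t)m\ge\sum_{u<t}\beta_u(u-t)$, we obtain
$$n-n_{\min}(m)\le\sum_{u\ge0}\frac{\beta_u|u-t|}{1+e^{\delta|u-t|}}\ll KB(t)=o(n_{\min}(m)),$$
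a contradiction. Thus $y=O(1)$, and $n\to\infty$ forces $\delta\to0$.

Now Lemma \ref{moments} applies. If $y\gg1$, then $m\gg M\gg B(K)\to\infty$ and $n/m\ll K$. If $y\to0$, then $m\asymp M\asymp yB(K)$ and $n/m\asymp K$. The remaining claims follow.
\end{proof}

In the rest of this section the parameters are regular. We use the scaled variables $t_1=2\pi\sigma_1\theta$ and $t_2=2\pi\tau\alpha$. By (\ref{Q}), (\ref{HQ}) and Lemma \ref{moments},
\begin{equation}\label{major}
\Psi(\alpha)\gg t_2^2,\qquad|\alpha|\le\alpha_0,
\end{equation}
and this too is true with the term $u=0$ omitted. For $i=1$ the sequence $v_u$ decreases, and $1-x_u\le1-x_1^u\le u(1-x_1)$. Together with $v(e^{-t})\le t^{-2}$ this gives
\begin{equation}\label{vu}
v_u\ge\frac{v_1}{eu^2}\quad(1\le u\le K),\qquad v_u\le\frac{K^2}{u^2}\quad(u\ge1).
\end{equation}

\begin{lemma}\label{decay}
For each fixed $\nu$ we have $|\phi_1(\theta,\alpha)|\ll(1+|t_1|+|t_2|)^{-\nu}$ when $|\theta|\le1/2$ and $|\alpha|\le\alpha_0$.
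\end{lemma}

\begin{proof}
By (\ref{cf}) and (\ref{major}), $|\phi_1|\le e^{-ct_2^2}$. This suffices if $|t_1|\le3|t_2|$, so assume the contrary. Let $\mathcal U=\{u:1\le u\le\sqrt2\,\tau/\sigma_1\}$. Then $\sum_{\mathcal U}\beta_uv_u\ge\sigma_1^2/2$, and $|u\alpha|\le|\theta|/2$ for $u\in\mathcal U$. By (\ref{cf}),
$$|\phi_1|\le\prod_{u\in\mathcal U}(1+4v_u\theta^2)^{-\beta_u/2}.$$
Fix a small $\epsilon>0$. If $v_u\le\epsilon\sigma_1^2$ for all $u\ge1$, concavity of the logarithm bounds the product by $(1+\epsilon t_1^2/\pi^2)^{-1/(4\epsilon)}$. Otherwise $i=1$ and $v_1>\epsilon\sigma_1^2$. For any fixed $R$, the indices $1\le u\le R$ eventually lie in $\mathcal U$, and they satisfy $v_u\gg\sigma_1^2$ by (\ref{vu}). The product is then $O\big((1+|t_1|)^{-(\beta_1+\dots+\beta_R)}\big)$. It remains to take $\epsilon$ small and $R$ large.
\end{proof}

\begin{lemma}\label{limit}
There is a subsequence along which $\rho\to\rho_*<1$ and, in distribution,
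\begin{equation}\label{weak}
\Big(\frac{N'-\E N'}{\sigma_1},\frac{W-\E W}{\tau}\Big)\to(Y_1+\rho_*U,\,U).
\end{equation}
Here $U$ is standard normal and $Y_1$ is independent of $U$. Either $Y_1$ is centred normal with variance $1-\rho_*^2$, or $i=1$, $\sum b_k/k^2<\infty$, $\rho_*=0$ and $Y_1=\sum_{u\ge1}\ell_u(G_u-\beta_u)$ with all $\ell_u>0$.

If $\sigma_0=O(\sigma_1)$, we can arrange that (\ref{weak}) also holds with $N$ in place of $N'$ and $Y=Y_1+\ell_0(G_0-\beta_0)$ in place of $Y_1$. Here $\ell_0\ge0$, and the last term is absent for $i\ne1$. Moreover, $\sigma_1f(\sigma_1\xi)$ converges uniformly to the density of $Y$.
\end{lemma}

\begin{proof}
Write $X_u$ as a sum of independent geometric variables, Bernoulli variables, or Poisson variables of small mean. Their third absolute central moments add up to $O(\beta_uv_u/(1-x_u))$ for $i=1$, and to $O(\beta_uv_u)$ otherwise. By (\ref{mom}) and (\ref{third}), the Lyapunov ratio of $W$ is $O(M^{-1/2})$. For $i=1$ we have $1/(1-x_u)\le1+\sqrt{v_u}$. So in all cases the Lyapunov ratio of $N'$ is $O((1+\sup_{u\ge1}\sqrt{v_u})/\sigma_1)$.

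If $\sup_{u\ge1}v_u=o(\sigma_1^2)$, the pair is asymptotically normal, which gives (\ref{weak}). For $i=1$ the second term of (\ref{Xi}), divided by $\sigma_1$, then also tends to $Y_1$ by Lyapunov's theorem.

Otherwise we may assume that $i=1$ and $v_1\gg\sigma_1^2$; in particular $y\to1$. By (\ref{vu}), $\sigma_1^2\gg v_1\sum_{1\le u\le K}\beta_u/u^2$. Hence $\sum\beta_u/u^2<\infty$ and $\sigma_1^2\asymp v_1$. If $(1-y)K\to\infty$ along a subsequence, then $v_u\sim v_1$ for each fixed $u$, and $\sigma_1^2/v_1\to\infty$. Therefore $1-y\ll\delta$ and $\sigma_1\asymp K$. By (\ref{vu}) we may assume that $\sqrt{v_u}/\sigma_1\to\ell_u>0$ for each $u\ge1$.

For fixed $u$ we have $x_u\to1$, so $(X_u-\E X_u)/\sqrt{v_u}$ tends to $G_u-\beta_u$. The indices $u\le R$ contribute $o(\tau^2)$ to the variance of $W$. By (\ref{vu}), the indices $u>R$ contribute $O(\sigma_1^2\sum_{u>R}\beta_u/u^2)$ to that of $N'$. Letting $R\to\infty$, we get $\rho\to0$ and (\ref{weak}). Again the second term of (\ref{Xi}), divided by $\sigma_1$, tends to $Y_1$.

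Let $\sigma_0=O(\sigma_1)$, and assume that $\sqrt{v_0}/\sigma_1\to\ell_0$. If $\ell_0=0$, then $X_0$ is negligible. If $\ell_0>0$, then $i=1$, $y\to1$, and $(X_0-\E X_0)/\sigma_1$ tends to $\ell_0(G_0-\beta_0)$. This proves the claim for $N$, and shows for $i=1$ that $\Xi/\sigma_1$ tends to $Y$. The characteristic function of $\Xi/\sigma_1$ is at most $\prod_{u\ge1}(1+cv_ut^2/\sigma_1^2)^{-\beta_u/2}$ in modulus, which is $O((1+|t|)^{-\nu})$ as in Lemma \ref{decay}. So the densities converge uniformly. For $i\ne1$ this is immediate.
\end{proof}

We denote the densities of $Y_1$ and $Y$ by $h_1$ and $h$. Their Fourier transforms decay rapidly, so they are smooth and vanish at infinity. The next two lemmas deal with the minor arcs.

\begin{lemma}\label{point}
Uniformly in $m$ and $\alpha$ we have $|\Phi_m(\alpha)|\ll\sigma^{-1}e^{-c\Psi(\alpha)}$. If $i=1$ and $u\ge1$ is a fixed index with $\beta_u>0$, the right side may be multiplied by
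$$\epsilon_u(\alpha)=\frac{1-x_u}{|y-x_ue(u\alpha)|}.$$
\end{lemma}

\begin{proof}
Let $i=2,3$. For a suitable $\theta_0=\theta_0(\alpha)$,
$$H=\Psi+M|\chi|\big(1-\cos2\pi(\theta-\theta_0)\big)\ge\tfrac12\Psi+\tfrac14M\big(1-\cos2\pi(\theta-\theta_0)\big).$$
Now use $|\Phi_m|\le\int_{-1/2}^{1/2}|\phi|\,d\theta$, the bound (\ref{cf}), and $\sigma^2\asymp M$.

Let $i=1$. Divide the weights into four portions. The first consists of one unit at $0$ and one unit at $u$. The second is the remaining weight at $0$. The third and fourth are equal halves of what is left. This splits $(N,W)$ into four independent summands, and $\Phi_m(\alpha)$, as a sequence in $m$, is the convolution of the four corresponding sequences. The first of them is
$$(1-y)(1-x_u)\,\frac{y^{l+1}-(x_ue(u\alpha))^{l+1}}{y-x_ue(u\alpha)},\qquad l\ge0.$$
Its modulus is at most $2\epsilon_u(\alpha)(1-y)y^l$. It is also majorized by its value at $\alpha=0$, a probability distribution with masses at most $1-y$. Note that $1-y\ll1/\sigma_0$.

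The second sequence has $\ell^1$ norm $1$. The third is majorized by a probability distribution whose masses are at most
$$\int_{-1/2}^{1/2}|\phi_1(\theta,0)|^{1/2}(1+4v_u\sin^2\pi\theta)^{1/4}d\theta\ll1/\sigma_1,$$
by Lemma \ref{decay} and $v_u\le\sigma_1^2$. The fourth has $\ell^1$ norm $O(e^{-\Psi/2})$ by (\ref{l1}), because removing a bounded weight changes $\Psi$ by $O(1)$. As $\min(1/\sigma_0,1/\sigma_1)\ll1/\sigma$, both claims follow.
\end{proof}

The function $\Psi$ may be small at many points of the minor arcs. The following lemma shows, with no arithmetical hypothesis, that together these points contribute at most a constant multiple of the major arc. The use of subadditivity is in the spirit of Hal\'asz \cite{Ha}.

\begin{lemma}\label{integ}
If $y\gg1$, then $\int_{-1/2}^{1/2}e^{-c\Psi(\alpha)}d\alpha\ll1/\tau$ for each fixed $c>0$.
\end{lemma}

\begin{proof}
Put $K_j=L^{j-J}K$ for $0\le j\le J$, where $x_*\le K_0<Lx_*$. Let $d_j=1/(2LK_j)$ and $\psi_j(\alpha)=\min_\theta Q_{K_j}(\theta,\alpha)$. By (\ref{HQ}), for some $c'>0$,
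$$c\Psi\ge c'y\psi_J+c'\sum_{j<J}2^{-j}\psi_j .$$
By Minkowski's inequality, the even function $\sqrt{\psi_j}$ is subadditive. Let $I$ be a closed interval of length $d_j$, and let $\alpha_I$ minimize $\psi_j$ on $I$. Then (\ref{Q}) gives
\begin{equation}\label{well}
\psi_j(\alpha)\ge\tfrac14\psi_j(\alpha-\alpha_I)\gg B(K_j)K_j^2(\alpha-\alpha_I)^2,\qquad\alpha\in I.
\end{equation}
For $j<J$ let $I^*$ be the interval of length $d_{j+1}$ centred at $\alpha_I$. Since $B(K_j)\gg4^j$,
$$\exp(-c'2^{-j}\psi_j)\,\mathbf 1_I\le\mathbf 1_{I^*}+\exp(-c''2^j)\,\mathbf 1_I .$$
The interval $I$ is a union of $L$ intervals of length $d_{j+1}$. Cover $[-1/2,1/2]$ by $O(1)$ intervals of length $d_0$, and apply the last inequality for $j=0,\dots,J-1$. We find that $\exp(-c'\sum_{j<J}2^{-j}\psi_j)$ is majorized by a positive combination of indicators of intervals of length $d_J$, whose coefficients add up to
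$$O\Big(\prod_{j\ge0}\big(1+L\exp(-c''2^j)\big)\Big)=O(1).$$
By (\ref{well}), the integral of $e^{-c'y\psi_J}$ over each of these intervals is $O(1/(K\sqrt M))=O(1/\tau)$.
\end{proof}

\section{The local limit theorem and completion of the proofs}

\begin{theorem}[Local limit theorem]\label{LLT}
Assume (R), and let the parameters be regular. Suppose that (W) holds; or that (C) holds and $y\gg1$; or that $i=1$, (G) holds and $y\to1$. If $m,w$ are integers with $m-\E N=o(\sigma)$ and $w-\E W=o(\tau)$, then
$$P(m,w)\sim\frac{f(0)}{\sqrt{2\pi}\,\tau}=\frac{\kappa}{2\pi\sqrt\Delta}\asymp\frac1{\sigma\tau}.$$
\end{theorem}

\begin{proof}
Write $P(m,w)=I_1(m,w)+I_2(m,w)$, where $I_1$ and $I_2$ are the integrals of $\Phi_m(\alpha)e(-w\alpha)$ over the major arc and the minor arcs. Let $I_1'$ be the analogue of $I_1$ for $(N',W)$, and let $\nn$ be the standard normal density.

\emph{The major arc when $\sigma_0=O(\sigma_1)$.} Pass to the subsequence of Lemma \ref{limit}. We have
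$$I_1(m,w)=\int_{-\alpha_0}^{\alpha_0}\int_{-1/2}^{1/2}\phi(\theta,\alpha)e(-m\theta-w\alpha)\,d\theta\,d\alpha .$$
For later use we include differences. The operator $\nabla I(m,w)=I(m+1,w-a)-I(m,w)$ multiplies the integrand by $e(a\alpha-\theta)-1$. Since $\sigma_1=o(\tau)$, this factor times $\sigma_1$ tends to $-\mathrm it_1$ and is $O(|t_1|+|t_2|)$. In the variables $t_1,t_2$ the domain of integration exhausts the plane. As $|\phi|\le|\phi_1|$, Lemmas \ref{decay} and \ref{limit} and dominated convergence give, for $j=0,1,2$,
\begin{equation}\label{smooth}
\sigma_1^{1+j}\tau\,\nabla^jI_1(m,w)=\nn(\zeta)h^{(j)}(\xi-\rho_*\zeta)+o(1),\qquad
\xi=\frac{m-\E N}{\sigma_1},\quad\zeta=\frac{w-\E W}\tau,
\end{equation}
uniformly in all integers $m,w$. For $j=0$ and $\xi,\zeta\to0$ this yields $I_1\sim f(0)\nn(0)/\tau$.

\emph{The major arc when $\sigma_0/\sigma_1\to\infty$.} Here $i=1$ and $\gamma=1-y\to0$. The proof of (\ref{smooth}) applies to $(N',W)$ whatever the size of $\sigma_0$. Thus, for $w-\E W=o(\tau)$ and uniformly in $l$,
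\begin{equation}\label{smooth1}
\sigma_1\tau\,I_1'(l,w)=\nn(0)\,h_1\big((l-\E N')/\sigma_1\big)+o(1).
\end{equation}
Let $\pi_0(l)=\PP(X_0=l)$, which equals $\binom{l+\beta_0-1}{l}\gamma^{\beta_0}y^l$ for $l\ge0$. We have $\sigma\asymp1/\gamma$, $\gamma\E X_0\to\beta_0$ and $\pi_0\le\gamma$. Moreover $\pi_0(l)\sim\gamma h_0$ when $\gamma l\to\beta_0$, where $h_0=\beta_0^{\beta_0}e^{-\beta_0}/\beta_0!$ is the density of $G_0$ at its mean. By independence,
$$I_1(m,w)=\sum_l\pi_0(m-l)I_1'(l,w).$$
For fixed $R$, by (\ref{smooth1}), the terms with $|l-\E N'|\le R\sigma_1$ contribute
$$\frac{\gamma h_0\nn(0)}\tau\Big(\int_{-R}^Rh_1+o(1)\Big).$$
By Chebyshev's inequality, (\ref{l1}) and (\ref{major}), the other terms contribute at most
$$\gamma\int_{-\alpha_0}^{\alpha_0}\min\big(R^{-2},e^{-ct_2^2}\big)\,d\alpha\ll\frac{\gamma}{R\tau}.$$
Hence $I_1\sim\gamma h_0\nn(0)/\tau$. On the other hand, $\gamma$ times the second term of (\ref{Xi}) tends to $0$ in probability. The density of $G_0$ is bounded, and it is continuous at $\beta_0$. So $f(0)\sim\gamma h_0$, as required.

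\emph{The minor arcs under (W).} We must show that $I_2=o(1/(\sigma\tau))$. Lemmas \ref{waring} and \ref{point} give
\begin{equation}\label{expo}
I_2\ll\sigma^{-1}e^{-cM}.
\end{equation}
Since $\tau\asymp K\sqrt M$, this suffices when $M\ge\log^2K$.

Let $M<\log^2K$. Then $y\to0$, $m\sim M$, $\sigma\tau\asymp MK$ and $F\sim e^M$. The number $F\Phi_m(\alpha)$ is the coefficient of $t^m$ in
$$\exp\big(tM\chi(\alpha)\big)\exp\Big(\sum_{j\ge2}\theta_jt^j\Big),$$
where the coefficients $\theta_j$ satisfy $|\theta_j|\le y^jg$. On the circle $|t|=\sqrt g/M$ we have $y|t|=g^{-1/2}$, so the last sum is at most $2$ in modulus. By Cauchy's inequality, the coefficient of $t^l$ in the second factor is $O((M/\sqrt g)^l)$. Consequently
$$|\Phi_m(\alpha)|\ll\frac{e^{-M}M^m}{m!}\sum_{l=0}^m|\chi(\alpha)|^{m-l}\Big(\frac m{\sqrt g}\Big)^l
\le(m+1)\Big(|\chi(\alpha)|^m+\Big(\frac m{\sqrt g}\Big)^m\Big).$$
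Here $m/\sqrt g\le\delta^c$. Both parts of Lemma \ref{waring} now give
$$I_2\ll m\big((1-c)^{m-2s}\delta+\delta^{cm}\big)=o(\delta/M).$$

\emph{The minor arcs under (C) or (G).} Now $y\gg1$. Fix a small $\epsilon>0$. For $\alpha_0<|\alpha|\le\epsilon$, apply (\ref{Q}) and (\ref{HQ}) with $x=1/(2L|\alpha|)$. This gives
\begin{equation}\label{near}
\Psi(\alpha)\gg B(1/(2L\epsilon)),
\end{equation}
which is large when $\epsilon$ is small.

Let $\epsilon\le|\alpha|\le1/2$. Under (C) the continuous functions $Q_K(\theta,\alpha)$ increase pointwise to infinity as $K\to\infty$. By compactness they do so uniformly, and so $\Psi\to\infty$ uniformly. Under (G), fix a finite set of indices $u\ge1$ with $\beta_u>0$ and greatest common divisor $1$. The maximum of $\|u\alpha\|$ over this set is bounded below in terms of $\epsilon$. Since $y\to1$, we get $\min_u\epsilon_u(\alpha)\to0$ uniformly.

In both cases Lemma \ref{point} shows that $|\Phi_m(\alpha)|=o(\sigma^{-1})e^{-c\Psi(\alpha)/2}$ uniformly on the minor arcs. By Lemma \ref{integ}, $I_2=o(1/(\sigma\tau))$, uniformly in all $m$ and $w$.
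\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The three sufficiency statements follow from (\ref{rep}), Lemma \ref{sad} and Theorem \ref{LLT}. We prove necessity.

(a) There is $m_0$ such that, for each $m\ge m_0$, the ratio of the two sides of (\ref{main}) lies in $[1/2,2]$ for all large $n$. Otherwise we could select an admissible sequence violating (\ref{main}). We may assume that $2^{m_0}\ge L$. For fixed $m$, Lemmas \ref{moments} and \ref{sad} give $y\asymp1/B(n)$, $\Delta\asymp n^2$, and $e^{\delta(n-am)}F\asymp1$. Hence
\begin{equation}\label{order}
c^{(i)}_{n,m}\asymp B(n)^m/n\qquad(m\ge m_0\text{ fixed},\ n\to\infty).
\end{equation}
For $i=1,3$ this is (W), since $R_m(n)/m!=c^{(3)}_{n,m}$ and, for integer weights, $R_m(n)/m!\le c^{(1)}_{n,m}\le R_m(n)$.

For $i=2$ take $s=3m_0$. The lower bound in (W) follows from $R_s(n)\ge c^{(2)}_{n,s}$. Every multiset is a set together with a doubled multiset, so
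$$\frac{R_s(n)}{s!}\le c^{(1)}_{n,s}\le\sum_{0\le j\le s/2}B(n)^j\max_{n'\le n}c^{(2)}_{n',s-2j}.$$
The terms with $s-2j\ge m_0$ are $O(B(n)^s/n)$ by (\ref{order}) and (\ref{incr}). The others have $j>m_0$ and are at most $B(n)^{s-j}\ll B(n)^s/n$.

(b) Fix a small $y_0\le1/2$ and consider the parameters $(y_0,\delta)$ as $\delta\to0$. For fixed $R$, let $(m,w)$ range over the window $|m-\E N|\le R\sigma$, $|w-\E W|\le R\tau$, and put $n=w+am$. Then $m\asymp y_0B(K)$ and $w\asymp mK$, with constants independent of $y_0$. These pairs are admissible. For $i=2$ this is because, given $\epsilon$, we have $m\le B(\epsilon K)$ when $y_0$ is small, and then $n_{\min}(m)\le\epsilon mK$.

The solution $(y',\delta')$ of (\ref{saddle}) minimizes $\log F(y',\delta')-m\log y'+\delta'w$. This is a convex function of $(\log(y'/y_0),\delta'/\delta-1)$. Its gradient at the origin is $O(\sqrt M)$. By Lemma \ref{moments}, both eigenvalues of its Hessian have order $M$ in a fixed neighbourhood of the origin. So $y'\to y_0$ and $\delta'\sim\delta$, and (\ref{main}) applies. We have $\kappa\to1$ by Lemma \ref{limit}, and $\Delta(y',\delta')\sim\Delta(y_0,\delta)$ by (\ref{mom}). When $w$ increases by $1$, the minimum changes by $O(\delta)$.

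It follows that $c_{n+1,m}\sim c_{n,m}$. By (\ref{rep}) at the parameters $(y_0,\delta)$, we get $P(m,w+1)\sim P(m,w)$ uniformly in the window. Since $R$ is arbitrary, $\sum_{m,w}|P(m,w+1)-P(m,w)|\to0$. Hence $(1-e(\alpha))\phi(\theta,\alpha)\to0$ for all $\theta,\alpha$. But since $y_0\le1/2$, the exact moduli given before (\ref{cf}) show that
$$|\phi(\theta+a\alpha,\alpha)|\ge\exp\Big(-C\sum_kb_k\|\theta+k\alpha\|^2\Big).$$
The sum must therefore diverge when $\alpha\notin\mathbb Z$.

(c) If the greatest common divisor is $d>1$, then $c_{n,m}=0$ unless $d$ divides $w=n-am$. Let $w\to\infty$ through nonmultiples of $d$, with $m\ge w$. Lemma \ref{moments} forces $y\to1$, and (\ref{main}) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We show that no admissible sequence satisfies
\begin{equation}\label{dip}
c_{n,m-1}\ge c_{n,m}\le c_{n,m+1}.
\end{equation}
Then for some $m_0$ there is no such $m$ in the stated interval, which is the first assertion. Choose the parameters by (\ref{saddle}), and put $w=n-am$ and $P_j=P(m+j,w-aj)$. By (\ref{rep}), $c_{n,m+j}$ is proportional to $(ye^{a\delta})^{-j}P_j$. Along a subsequence one of three cases occurs.

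\emph{Case 1: $y\le1-\epsilon$ for a fixed $\epsilon>0$.} Theorem \ref{LLT} gives $P_{-1}\sim P_0$, so $c_{n,m}>c_{n,m-1}$.

\emph{Case 2: $y\gg1$ and $\sigma_0=O(\sigma_1)$.} Here $\sigma_1,\tau\ll M^C$, so by (\ref{expo}) we may replace $I_1$ by $P$ in (\ref{smooth}). Thus
\begin{align*}
P_0^2-P_{-1}P_1&=(P_1-P_0)(P_0-P_{-1})-P_0(P_1-2P_0+P_{-1})\\
&=\frac{h'(0)^2-h(0)h''(0)+o(1)}{2\pi\sigma_1^4\tau^2}.
\end{align*}
To contradict (\ref{dip}) it is enough to prove that $(\log h)''(0)<0$. This is clear if $Y$ is normal.

Otherwise $Y=Y'+\ell(E-1)$, where $\ell>0$, $E$ is standard exponential, and $Y'$ is independent of $E$. By Lemma \ref{limit}, $Y'$ has a normal summand or infinitely many exponential ones. Its density $\tilde h$ is therefore smooth, log-concave, and positive on $[0,\infty)$. Integration by parts gives
$$\ell\,\frac{h'(\xi)}{h(\xi)}=\frac1{T(\xi)}-1,\qquad
T(\xi):=\frac{h(\xi)}{\tilde h(\xi+\ell)}=\int_0^\infty e^{-t}\,\frac{\tilde h(\xi+\ell-\ell t)}{\tilde h(\xi+\ell)}\,dt .$$
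By log-concavity the integrand has a nonnegative derivative in $\xi$. If $T'(0)=0$, then $\tilde h'=\lambda\tilde h$ on $(-\infty,\ell]$ for some $\lambda>0$, and so $\E e^{-\lambda Y'}=\infty$. However, $\E e^{-t(E-1)}=e^t/(1+t)\le e^{t^2/2}$ for $t\ge0$, which gives $\E e^{-\lambda Y'}\le\exp(\lambda^2\mathrm{Var}\,Y'/2)$. Hence $T'(0)>0$, and $(\log h)''(0)<0$.

\emph{Case 3: $\sigma_0/\sigma_1\to\infty$.} Here $i=1$, $\gamma=1-y=o(1/\sigma_1)$ and $P_0\asymp\gamma/\tau$. Considering one fixed $u\ge1$ with $\beta_u>0$, we see that $\sigma_1\gg1/(\gamma+\delta)$. Therefore $\gamma=o(\delta)$ and $\sigma_1\gg K$. We claim that $P_1-P_0=o(\gamma\delta/\tau)$. This gives $c_{n,m+1}/c_{n,m}=1-a\delta+o(\delta)<1$, contradicting (\ref{dip}).

First, by Lemmas \ref{waring} and \ref{point} and by (\ref{major}),
$$|P(m+1,w-a)-P(m+1,w)|\ll\int_{-1/2}^{1/2}|\alpha|\,|\Phi_{m+1}(\alpha)|\,d\alpha\ll\frac\gamma{\tau^2}=o\Big(\frac{\gamma\delta}\tau\Big).$$
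Next,
$$P(m+1,w)-P(m,w)=\sum_{l\ge0}\big(\pi_0(l)-\pi_0(l-1)\big)\,\PP(N'=m+1-l,\,W=w).$$
For $l\ge1$ we have $|\pi_0(l)-\pi_0(l-1)|\le2\gamma^2$. This is immediate if $\beta_0=1$. If $\beta_0\ge2$, use that the difference sequence of a geometric law has $\ell^1$ norm $2\gamma$, while the law of the remaining summands has masses at most $\gamma$. By (\ref{cf}) and Lemma \ref{integ}, $\PP(W=w)\ll1/\tau$. So the terms with $l\ge1$ contribute $O(\gamma^2/\tau)$.

The term $l=0$ is at most $\gamma\PP(N'=m+1,W=w)$. The minor arcs contribute $O(e^{-cM})$ to this probability. Since $(m-\E N')/\sigma_1=\E X_0/\sigma_1\to\infty$, formula (\ref{smooth1}) shows that the term is $o(\gamma/(\sigma_1\tau))$. The claim follows.

Finally, for $i=1$ the terms outside the interval are $O(n^C)$, whereas $c_{n,s}\gg B(n)^s/n$ for every large fixed $s$. So for large $n$ the maximum over all $m$ is attained only inside the interval.
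\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $y=ze^{-a\delta}$. Since $K\asymp n/m$ and $M\asymp m$, these parameters are regular. We use the Mellin transform as Meinardus did. For $z$ in a small complex neighbourhood of $[0,z_0]$, the function $t\mapsto\log S(ze^{-t})$ is analytic and $O(|z|e^{-\Re t})$ near $0$ and in a fixed sector around the positive axis. Its Mellin transform $\Gamma(s)\Lambda_{s+1}(z)$ therefore decays exponentially on vertical lines. It is analytic in $\Re s>-1$, apart from a simple pole at $0$ with residue $\log S(z)$. Moving the contour to $\Re s=-C_0/2$, we obtain
\begin{align*}
\log F&=\frac1{2\pi\mathrm i}\int_{\Re s=r+1}\Gamma(s)\Lambda_{s+1}(z)D(s)\delta^{-s}ds\\
&=A\Gamma(r)\Lambda_{r+1}(z)\delta^{-r}+D(0)\log S(z)+O(|z|\delta^{C_0/2}).
\end{align*}
The error bound survives the operators $\delta\,\partial/\partial\delta$ and $z\,\partial/\partial z$, by differentiation under the integral sign and by Cauchy's formula.

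Put $Z=W+aN$. The first derivatives give $\E N=m+O(1)$ and $\E Z=n+o(K)$. So Theorem \ref{LLT} applies with $w=n-am$, and $\kappa\to1$ by Lemmas \ref{moments} and \ref{limit}. The covariance matrix of $(N,Z)$ also has determinant $\Delta$, and the second derivatives give
$$\Delta\sim A^2\Gamma(r)^2\delta^{-2r-2}\big(r(r+1)\Lambda_{r-1}(z)\Lambda_{r+1}(z)-r^2\Lambda_r(z)^2\big).$$
The leading term of $\log F$ equals $n\delta/r$. Substitution in (\ref{rep}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The parameters are regular, $y\to1$, $\E N=\mu_n$, and $Z=W+aN$ has mean $n$. By (\ref{rep}),
$$\PP(\omega_n=m)=P(m,n-am)/\PP(Z=n).$$
We have $v_u\le K^2/(a+u)^2$, with asymptotic equality for fixed $u$. Thus $\sigma_0=O(\sigma_1)$, $\sigma=o(\tau)$, and $\sigma^2/K^2\to\sum b_k/k^2$, whether this sum is finite or not.

Apply (\ref{smooth}) with $w=n-am$, so that $\zeta=-a\xi\sigma_1/\tau$. With the uniform bound for $I_2$ this gives
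$$\sigma_1\tau P(m,n-am)=\nn(0)h(\xi)+o(1)$$
uniformly in $m$. It remains to prove that $\PP(Z=n)\sim\nn(0)/\tau$.

The characteristic function of $Z$ is $\phi(a\alpha,\alpha)$, and $(Z-n)/\tau$ is asymptotically standard normal. By (\ref{cf}), (\ref{major}) and dominated convergence, the major arc contributes $(\nn(0)+o(1))/\tau$. On the minor arcs $\phi(a\alpha,\alpha)\to0$ uniformly. For small $|\alpha|$ this follows from (\ref{near}). Elsewhere it follows from the second bound in (\ref{cf}), because finitely many $k$ with $b_k>0$ have greatest common divisor $1$ and each $v_u$ tends to infinity. Hence $|\phi(a\alpha,\alpha)|=o(1)e^{-c\Psi/2}$ there, and the minor arcs contribute $o(1/\tau)$ by Lemma \ref{integ}.

The two limiting forms of $f$ follow from the two cases in the proof of Lemma \ref{limit}.
\end{proof}

\section{Concluding remarks}

(i) For weighted partitions the factor $\kappa$ records condensation on the smallest summand. If $\sigma_0=o(\sigma_1)$, then $\kappa\to1$ and (\ref{main}) is the usual two-dimensional saddle-point formula. If $\sigma_0/\sigma_1\to\infty$, the proof of Theorem \ref{LLT} gives
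$$\kappa\to\frac{\sqrt{2\pi b_a}\,(b_a/e)^{b_a}}{b_a!}<1,$$
so the usual formula is false there. When $\sum b_k/k^2=\infty$, Lemma \ref{limit} shows that the passage between these two limits is governed by the convolution of a gamma law with a normal law.

\medskip\noindent
(ii) Theorem \ref{T1}(a) is a transference principle. An estimate up to constant factors for one fixed number of summands yields exact asymptotics for every growing number of summands, and conversely. The theorem also shows that (W) implies (C), which clearly implies (G). By Example 3 neither implication can be reversed.

\medskip\noindent
(iii) For weighted partitions only two edges are left out. If $m$ is bounded, the problem includes those of Waring and Goldbach. If $n-am$ is fixed, then $c^{(1)}_{n,m}$ is a polynomial in $m$ for large $m$. We have not treated assemblies with $n=O(m)$, which lead to the classical local limit theorem for identically distributed summands, nor selections with $n\sim n_{\min}(m)$. The latter depend on the fine structure of the weights near the largest occupied size. It would be interesting to find the condition that replaces (W) there.

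\end{document}
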